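\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Df}{\Delta_\infty}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}

\title[Existence for the $\infty$-Laplacian]{Sharp and supercubic existence results for Dirichlet problems involving the infinity-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solvability of $\Df u=f(x,u)$ with continuous boundary data in bounded domains of $\R^N$. We replace the growth condition of Bhattacharya and Mohammed by a weaker one, which compares a one-dimensional time map with the in-radius. If $f=f(t)$ obeys their condition at one end of the real line, ours is necessary and sufficient. We then prove existence for a class of supercubic right hand sides that violate it at both ends. In particular, $\Df u=-|u|^{\gamma-1}u$ is solvable in every bounded domain, for all continuous data, if $3<\gamma<3+4/N$. For Lipschitz domains and data it has infinitely many solutions if $3<\gamma<3+4/(N-1)$.

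\medskip
\noindent{\bf Keywords.} Infinity-Laplacian, Dirichlet problem, time map, perturbation from symmetry.

\noindent{\bf 2020 Mathematics Subject Classification.} 35J60, 35J70, 35D40, 58E05.
\end{abstract}

\maketitle

\section{\bf Introduction}

In this work we ask which right hand sides make the Dirichlet problem for the infinity-Laplacian solvable for all boundary data. Let $\Om\subset\R^N$, $N\ge2$, be a bounded domain with in-radius $R$, and let $b\in C(\p\Om)$. We look for viscosity solutions $u\in C(\overline\Om)$ of
\begin{equation}\label{dp}
\Df u=f(x,u)\ \ \text{in }\Om,\qquad u=b\ \ \text{on }\p\Om,
\end{equation}
where $\Df u=\langle D^2u\,Du,Du\rangle$. Throughout, $f$ is continuous on $\Om\times\R$ and bounded on $\Om\times K$ for each compact $K\subset\R$.

We first recall what is known. Bhattacharya and Mohammed \cite{BM} proved that an ordered pair of sub- and super-solutions encloses a solution. They deduced \cite[Theorem 5.5]{BM} that (\ref{dp}) is solvable for every $b$ if
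\begin{equation}\label{old}
\liminf_{|t|\to\infty}\ \inf_{x\in\Om}\frac{f(x,t)}{t^3}\ge0.
\end{equation}
For other $f$ they obtained existence when the diameter of $\Om$ is small, and, for certain $f\le0$, non-existence when $R$ is large. They also showed that for $f=-|t|^{\gamma-1}t$, $\gamma>3$, solutions in a ball have no a priori bound. Bhattacharya and Marazzi \cite{BMa} treated $f=-\lambda a(x)t^3$ below the first eigenvalue, and Li and Liu \cite{LL} considered related operators, again with a small diameter when $f$ decreases in $t$. The theorem based on (\ref{old}) is still the existence result used in recent work such as \cite{CJ,O}.

Our first goal is to find the exact condition that should replace (\ref{old}). In Theorem \ref{exist} we prove existence whenever $f$ is bounded on one side by functions whose time map reaches $R$. For example, the number $0$ in (\ref{old}) may be replaced by any number greater than $-\pi^4/(64R^4)$, and this constant is optimal. In Theorem \ref{iff} we show that the time map condition is also necessary, in each individual domain, if $f=f(t)$ satisfies (\ref{old}) at one end of the real line. Nothing is assumed at the other end, and every $f(t)$ of one sign is covered.

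Our second goal is to treat right hand sides that violate the condition at both ends. Here one might expect non-existence, since $\Df u=-|u|^\gamma$, $\gamma>3$, has no solution for large constant data in any domain. Theorem \ref{super} shows that, on the contrary,
$$\Df u=-|u|^{\gamma-1}u\ \ \text{in }\Om,\qquad u=b\ \ \text{on }\p\Om,\qquad 3<\gamma<3+\frac4N,$$
is solvable for every $\Om$ and every $b$. Lower order terms, which need not be odd, are allowed. Lipschitz data give infinitely many solutions, and if $\Om$ is Lipschitz as well, the range for the pure power extends to $\gamma<3+4/(N-1)$. We know of no earlier existence result for arbitrary data in this regime. One would like to have the theorem for all $\gamma>3$. We have been unable to prove or disprove this, and our upper limits come from a counting argument.

Several ideas are borrowed. Functions of the distance to the boundary were used for the infinity-Laplacian in \cite{BK,CF}, and by Blanc \cite{Bl}, who computed the first eigenvalue of the normalized operator in this way. Time map conditions, and the argument in Corollary \ref{const}, come from the theory of non-resonance; see \cite{FGZ,AC}. The sweeping arguments of Section 4 follow semilinear models such as \cite{CS}. The plan of Section 5 is that of perturbation from symmetry, due to Bahri and Berestycki \cite{BB}, Struwe \cite{S} and Rabinowitz \cite{R1}; see \cite{BGT} for non-zero boundary data. Those works also restrict the exponent. Their method needs a variational structure, which (\ref{dp}) lacks. In the spirit of the $p$-Laplace approximation \cite{BDM}, we construct a sequence of indefinite functionals whose Euler--Lagrange equations converge to (\ref{dp}), and we run the method with estimates that are uniform along the sequence.

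The paper is arranged as follows. Section 2 collects notation and known results. Section 3 contains the sufficient condition and Section 4 its necessity. Section 5 deals with supercubic right hand sides, and two lemmas needed there are proved in the Appendix.

\section{\bf Preliminaries}

We write $d(x)=\operatorname{dist}(x,\p\Om)$, so that $R=\max_{\overline\Om}d$, and we set $\sigma=3^{4/3}/4$. Differential inequalities are meant in the viscosity sense \cite{CIL}. Thus $\Df u\le f(x,u)$ means that $\Df\xi(x_0)\le f(x_0,u(x_0))$ whenever $\xi\in C^2$ and $u-\xi$ has a local minimum at $x_0$. The reverse inequality is defined with local maxima. A super-solution of (\ref{dp}) is a function $u\in C(\overline\Om)$ with $\Df u\le f(x,u)$ in $\Om$ and $u\ge b$ on $\p\Om$; sub-solutions are defined symmetrically. Recall that $\Df(\sigma|x-z|^{4/3})=1$ in $\R^N$.

\begin{lem}[\cite{J,LW}; see {\cite[Lemma 2.2]{BM}}]\label{comp}
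Let $U$ be a bounded open set, $c\in\R$ and $u,v\in C(\overline U)$. If $\Df u\ge c\ge\Df v$ in $U$, then $\sup_U(u-v)=\sup_{\p U}(u-v)$.
\end{lem}

\begin{thm}[{\cite[Theorem 3.1]{BM}}]\label{perron}
If $u_*\le u^*$ are a sub-solution and a super-solution of (\ref{dp}), then (\ref{dp}) has a solution between them.
\end{thm}

In particular, (\ref{dp}) is solvable when $f$ is constant \cite[Corollary 3.3]{BM}. Moreover, a uniformly bounded family of functions with $\Df u\ge-C$ is locally equi-Lipschitz \cite[Theorem 2.4]{BM}.

\begin{lem}\label{closed}
Let $f\in C(\R)$, and let $u_j$ be uniformly bounded solutions of (\ref{dp}) with data $b_j$. If $b_j\to b$ uniformly, then (\ref{dp}) has a solution with data $b$.
\end{lem}

\begin{proof}
Let $C\ge|f(u_j)|$ for all $j$, and let $w_\pm$ solve $\Df w_\pm=\mp C$ with data $b$. Lemma \ref{comp} gives $w_--\|b_j-b\|_\infty\le u_j\le w_++\|b_j-b\|_\infty$. A subsequence of $u_j$ converges locally uniformly to a solution $u$ of the equation. Since $w_-\le u\le w_+$, it takes the data $b$ continuously.
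\end{proof}

\noindent{\bf Definitions.} Let $h\in C(\R)$ and $c<a$. Assume that $h(a)>0$ and $\int_s^ah>0$ for $c\le s<a$. The {\it time map} of $h$ is
$$\zeta_h(t,a)=\int_t^a\Big(4\int_s^ah\Big)^{-1/4}ds,\qquad c\le t\le a.$$
The inverse $\vp$ of the decreasing function $\zeta_h(\cdot,a)$ is the {\it profile} of $h$ on $[c,a]$. It is defined on $[0,\zeta_h(c,a)]$, is $C^2$ away from $0$, and satisfies
\begin{equation}\label{prof}
(\vp')^2\vp''=-h(\vp),\qquad \vp(r)=a-\sigma h(a)^{1/3}r^{4/3}(1+o(1))\ \ \text{as }r\to0.
\end{equation}
We call $h$ {\it $R$-admissible} if for every $\ell\in\R$ there is $a\ge\ell$ such that
\begin{equation}\label{adm}
\text{either}\quad h(a)\le0,\qquad\text{or}\quad h>0\text{ on }[\ell,a]\ \text{ and }\ \zeta_h(\ell,a)\ge R.
\end{equation}
If such an $a$ exists for one $\ell$, then one exists for every smaller $\ell$. Hence admissibility depends only on the behavior of $h$ near $+\infty$.

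\section{\bf Existence via the distance function}

In this section we construct barriers that depend on $\Om$ only through $d$.

\begin{lem}\label{barrier}
Suppose that (\ref{adm}) holds and that $f(x,t)\ge-h(t)$ on $\Om\times[\ell,a]$. Then there is $u^*\in C(\overline\Om)$ with $\ell\le u^*\le a$ and $\Df u^*\le f(x,u^*)$.
\end{lem}

\begin{proof}
If $h(a)\le0$, take $u^*\equiv a$. Otherwise let $\vp$ be the profile of $h$ on $[\ell,a]$, let $r_0=\zeta_h(\ell,a)\ge R$, and set $u^*=\vp(r_0-d)$. Suppose that $u^*-\xi$ has a local minimum at $x_0\in\Om$. Choose $y\in\p\Om$ with $|x_0-y|=d(x_0)$.

If $d(x_0)<r_0$, the function $v(x)=\vp(r_0-|x-y|)$ is $C^2$ near $x_0$ and touches $u^*$ from above there. Hence $v-\xi$ has a local minimum at $x_0$, and
$$\Df\xi(x_0)\le\Df v(x_0)=-h(u^*(x_0))\le f(x_0,u^*(x_0)).$$
If $d(x_0)=r_0$, then $u^*$ is maximal at $x_0$, so $D\xi(x_0)=0$. On the segment from $x_0$ to $y$ we have $u^*(x)=\vp(|x-x_0|)$. By (\ref{prof}) this is incompatible with $\xi\in C^2$, so the case does not occur.
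\end{proof}

\begin{thm}\label{exist}
Suppose that there are $R$-admissible functions $h_+$, $h_-$ and $t_0\ge0$ such that
\begin{equation}\label{onesided}
f(x,t)\ge-h_+(t)\quad\text{and}\quad f(x,-t)\le h_-(t)\qquad\text{for }x\in\Om,\ t\ge t_0.
\end{equation}
Then (\ref{dp}) has a solution for every $b\in C(\p\Om)$.
\end{thm}

\begin{proof}
Let $\ell=\max\{t_0,\|b\|_\infty\}$. Lemma \ref{barrier} gives a super-solution $u^*\ge\ell$. Applied to $-f(x,-t)$ and $h_-$, it gives, after a change of sign, a sub-solution $u_*\le-\ell$. Now use Theorem \ref{perron}.
\end{proof}

\begin{cor}\label{const}
A function $h\in C(\R)$ is $R$-admissible if
\begin{equation}\label{ham}
\liminf_{t\to\infty}\frac4{t^4}\int_0^th<\frac{\pi^4}{64R^4}.
\end{equation}
In particular, (\ref{dp}) is solvable for every $b$ if the left side of (\ref{old}) exceeds $-\pi^4/(64R^4)$.
\end{cor}

\begin{proof}
Fix $\ell\ge0$. We may assume that $h>0$ on $[\ell,\infty)$. Take $\lambda>0$ strictly between the two sides of (\ref{ham}). The function $\lambda t^4-4\int_0^th$ is unbounded above, so there are arbitrarily large $a$ at which it attains its maximum over $[\ell,a]$. For these, $4\int_s^ah\le\lambda(a^4-s^4)$ when $\ell\le s\le a$. Therefore
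$$\zeta_h(\ell,a)\ge\lambda^{-1/4}\int_{\ell/a}^1\frac{ds}{(1-s^4)^{1/4}}\longrightarrow\frac{\pi}{2\sqrt2\,\lambda^{1/4}}>R\qquad\text{as }a\to\infty.$$
For the last assertion, take $h_\pm(t)=\lambda t^3$ in Theorem \ref{exist}.
\end{proof}

\begin{rem}
For a constant $h=C^3>0$ one has $\zeta_h(\ell,\ell+\eta)=(\eta/(\sigma C))^{3/4}$. Lemma \ref{barrier} therefore also shows that \cite[Theorem 3.4]{BM} holds with the diameter replaced by the in-radius.
\end{rem}

\section{\bf Necessary and sufficient conditions for existence}

We now turn to the converse of Theorem \ref{exist}. In this section $h\in C(\R)$ and $H(t)=\int_0^th$. Since $h$ need not be monotone, no comparison principle is available, and we sweep with profiles instead.

\begin{lem}\label{touch}
Let $u\in C(\Om)$ satisfy $\Df u\le-h(u)$. Let $\vp$ be the profile on $[c,a]$ of a function $g$ with $g<h$ on $[c,a]$, and let $z\in\R^N$. Then $u-\vp(|\cdot-z|)$ has no local minimum equal to zero at a point $x_0\in\Om$ with $|x_0-z|<\zeta_g(c,a)$.
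\end{lem}

\begin{proof}
Suppose that it does. If $x_0\ne z$, then $\vp(|\cdot-z|)$ is a test function, and (\ref{prof}) gives $-g(u(x_0))\le-h(u(x_0))$, a contradiction. If $x_0=z$, fix $c_0\in(g(a),h(a))$. For small $r$ we have $\Df u\le-c_0$ in $B_r(z)$ and $u\ge\vp(r)$ on $\p B_r(z)$. Comparison with $\vp(r)+\sigma c_0^{1/3}(r^{4/3}-|x-z|^{4/3})$ gives $a=u(z)\ge\vp(r)+\sigma c_0^{1/3}r^{4/3}$. This contradicts (\ref{prof}) for $g$ as $r\to0$.
\end{proof}

\begin{lem}\label{sweep}
Let $u\in C(\overline\Om)$ satisfy $\Df u\le-h(u)$ in $\Om$, and let $c=\min u$.

{\rm(a)} If $c\ge\ell$, then (\ref{adm}) holds for some $a\ge\ell$.

{\rm(b)} If $u\ge\ell$ on $\p\Om$, $h(\ell)>0$, and $H(t)<H(\ell)$ for $c-1\le t<\ell$, then $c\ge\ell$.
\end{lem}

\begin{proof}
(a) Otherwise $h>0$ on $[\ell,\infty)$ and $\zeta_h(\ell,a)<R$ for all $a\ge\ell$. Then $u>\ell$ in $\Om$, because at a point where $u=\ell$ a constant test function would give $h(\ell)\le0$. Let $B_R(z)\subset\Om$ and $M=\max u$. The function $\zeta_h(t,a)$ is continuous for $\ell\le t\le a$. Hence, for $g=(1-\ep)h$ with $\ep$ small,
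$$R':=\max_{\ell\le a\le M}\zeta_g(\ell,a)<R.$$
Let $\vp_a$ be the profile of $g$ on $[\ell,a]$, extended by the value $\ell$, with $\vp_\ell\equiv\ell$. The minimum of $u-\vp_a(|\cdot-z|)$ over $\overline B_{R'}(z)$ is continuous in $a$, positive for $a=\ell$, and non-positive for $a=M$. It therefore vanishes for some $a$. At a minimum point $x_0$ we have $\vp_a(|x_0-z|)=u(x_0)>\ell$, so $|x_0-z|<\zeta_g(\ell,a)$. This contradicts Lemma \ref{touch}.

(b) Suppose that $c<\ell$. Choose $a\in(c,\ell)$ close to $\ell$ and then $\ep$ small, so that $g=h-\ep$ satisfies $g(a)>0$ and $\int_s^ag>0$ for $c-1\le s<a$. Let $\vp$ be the profile of $g$ on $[c-1,a]$ and $r_0=\zeta_g(c-1,a)$. Put $\tilde u=\min\{u,\ell\}$ in $\Om$ and $\tilde u=\ell$ elsewhere. The minimum of $\tilde u-\vp(|\cdot-z|)$ over $\overline B_{r_0}(z)$ is continuous in $z\in\R^N$. It is positive for large $|z|$ and negative when $z\in\Om$ and $u(z)=c$, so it vanishes for some $z$. At a minimum point $x_0$ the common value of the two functions lies in $[c,a]$. Thus $x_0\in\Om$, $|x_0-z|<r_0$, and $\tilde u=u$ near $x_0$. Again this contradicts Lemma \ref{touch}.
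\end{proof}

\begin{thm}\label{iff}
Let $f\in C(\R)$ satisfy $\liminf_{t\to-\infty}f(t)/t^3\ge0$, and let $\Om$ be a bounded domain with in-radius $R$. The following are equivalent.

{\rm(a)} Problem (\ref{dp}) has a solution for every $b\in C(\p\Om)$.

{\rm(b)} Problem (\ref{dp}) has a solution for every constant $b$.

{\rm(c)} The function $h=-f$ is $R$-admissible.
\end{thm}

\begin{proof}
For each $\ep>0$ there is $t_\ep>0$ such that $f(t)\le\ep|t|^3$ for $t\le-t_\ep$. Thus (c) implies (a), by Theorem \ref{exist} with $h_+=h$ and $h_-=\ep t^3$, $\ep$ small. Clearly (a) implies (b).

Assume (b), and suppose that (c) fails. Then there is $\ell_0\ge0$ such that (\ref{adm}) fails whenever $a\ge\ell\ge\ell_0$. In particular $h>0$ on $[\ell_0,\infty)$, and $H(t)\to\infty$ as $t\to\infty$ by Corollary \ref{const}. Let $u$ be a solution with $b\equiv\ell\ge\ell_0$, and let $c=\min u$.

We first bound $c$ from below, independently of $\ell$. Let $D=\operatorname{diam}\Om$ and $z\in\p\Om$, and fix $\ep$ by $\sigma\ep^{1/3}D^{4/3}=1/2$. In the set $\{u<-t_\ep\}$ we have $\Df u\le\ep|c|^3$. If this set is non-empty, comparison in it with $-t_\ep-\sigma\ep^{1/3}|c|(D^{4/3}-|x-z|^{4/3})$ gives $c\ge-t_\ep-|c|/2$. In either case $c\ge-2t_\ep$.

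Now take $\ell$ so large that $H(\ell)$ exceeds the maximum of $H$ on $[-2t_\ep-1,\ell_0]$. Lemma \ref{sweep}(b) gives $c\ge\ell$, and then Lemma \ref{sweep}(a) contradicts the choice of $\ell_0$.
\end{proof}

Replacing $u$ by $-u$ gives the corresponding statement when (\ref{old}) holds at $+\infty$.

\begin{cor}
Let $f=-h(t)\le0$ and $b\equiv\ell$. Then (\ref{dp}) has a solution if and only if (\ref{adm}) holds for some $a\ge\ell$.
\end{cor}

\begin{proof}
A solution satisfies $u\ge\ell$ by Lemma \ref{comp}, so Lemma \ref{sweep}(a) applies. Conversely, the constant $\ell$ is a sub-solution, and Lemma \ref{barrier} gives a super-solution above it.
\end{proof}

\noindent{\bf Examples.} (i) The problem $\Df u=-e^u$, $b\equiv0$, is solvable exactly when
$$R\le\max_{a>0}\int_0^a\big(4(e^a-e^s)\big)^{-1/4}ds.$$
This closes the gap between the two conditions given for this example in \cite[Section 3]{BM}.

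(ii) If $h$ is not $R$-admissible, then $f=-\max\{h,0\}$ satisfies (\ref{onesided}) with $h_+=h$ and $h_-=0$, but (\ref{dp}) has no solution for some constant $b$. So admissibility cannot be weakened in Theorem \ref{exist}. For $h=\lambda t^3$ and $\ell>0$ we have $\zeta_h(\ell,a)<\pi/(2\sqrt2\,\lambda^{1/4})$. Hence the constant in Corollary \ref{const} is optimal, and equality cannot be allowed.

(iii) If $h(t)=t^\gamma$ for $t>0$, with $\gamma>3$, then $\zeta_h(\ell,a)\le C\ell^{(3-\gamma)/4}$ for $\ell>0$. Thus $h$ is admissible for no $R$.

\section{\bf Existence without a priori bounds}

By the last example, the right hand sides in the following theorem violate the time map condition at both ends, in every domain. The theorem shows in particular that the hypothesis at $-\infty$ cannot be dropped from Theorem \ref{iff}.

\begin{thm}\label{super}
Let $\gamma>3$ and $\lambda>0$.

{\rm(i)} Let $f\in C(\R)$ be of class $C^1$ for large $|t|$, with
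$$f'(t)=-\lambda|t|^{\gamma-1}\big(1+O(|t|^{-\kappa})\big)\ \text{ as }|t|\to\infty,\qquad\text{where }\ \frac{N(\gamma-3)}4<\kappa\le1.$$
Then (\ref{dp}) has a solution for every bounded domain $\Om$ and every $b\in C(\p\Om)$. If $b$ is Lipschitz, it has a sequence of solutions with $\|u_j\|_\infty\to\infty$.

{\rm(ii)} Let $f(t)=-\lambda|t|^{\gamma-1}t$ with $\gamma<3+4/(N-1)$. If $\Om$ is a bounded Lipschitz domain and $b$ is Lipschitz, then (\ref{dp}) has a sequence of solutions with $\|u_j\|_\infty\to\infty$.
\end{thm}

The proof compares an approximating functional $J$ with an even functional $I$. If $J$ had no critical value in a certain range, we could build odd maps on which $I$ is smaller than the Borsuk--Ulam theorem permits.

We begin with the notation. Put $m=\gamma+1$, and let $\nu=\kappa$ in case (i) and $\nu=m/4$ in case (ii). In both cases the hypothesis on $\gamma$ says that
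\begin{equation}\label{nu}
\nu>N(m-4)/4.
\end{equation}
Fix $G\ge0$ with $G'=-4f$. Multiplying $u$ by a constant changes $\lambda$, so we may assume that $G(t)/|t|^m\to1$. In case (ii) we take $G(t)=|t|^m$ and $\kappa=1$. Let $\rho(t)=\operatorname{sgn}(t)G(t)^{1/m}$. Integrating the hypothesis on $f'$, we find that, as $|t|\to\infty$,
\begin{equation}\label{rho}
\rho(t)=t+O(|t|^{1-\kappa}),\qquad\rho'(t)=1+O(|t|^{-\kappa}),\qquad(G/G')'\to1/m.
\end{equation}
Fix $\theta\in(1/m,1/4)$. Then fix $L\ge\|b\|_\infty$ so large that $tG'(t)>0$ and $0<(G/G')'(t)\le\theta$ for $|t|\ge L$.

Until the last step of the proof, $b$ is Lipschitz and is extended to $\R^N$ with $|b|\le L$. Constants may depend on $f$, $\Om$ and $L$, but never on the integer $k$ below. In case (i) they do not depend on $\Lip b$ unless we say so.

For an integer $k>N$ put $q=4k$. For $y,z\ge0$ let $E=y+z$ and
$$\cQ(y,z)=\sum_{j=1}^k\binom kj\frac{y^{k-j}z^j}{4j-1},\qquad\cL(y,z)=\cQ(y,z)-y^k.$$
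The polynomial $\cQ$ is homogeneous of degree $k$ and non-decreasing in each variable. Comparing coefficients, we obtain
\begin{gather}
4z\cL_z-\cL=E^k,\qquad y\cL_y+z\cL_z=k\cL,\label{ids}\\
\frac{z^k}q\le\cQ\le E^k,\qquad\frac{E^k-y^k}4\le z\cL_z\le\frac{E^k-y^k}3,\qquad0\le z\cQ_y\le E^k.\label{ineqs}
\end{gather}
The first identity is the reason for this choice of $\cL$; see Lemma \ref{visc}.

Let $X_b$ be the set of $u\in C(\overline\Om)\cap W^{1,q}(\Om)$ with $u=b$ on $\p\Om$. Let $X=X_0=W_0^{1,q}(\Om)$, whose elements we extend by zero. If $x,x'$ lie in a cube of side $\delta$, then Morrey's inequality with exponent $N+1$ and H\"older's inequality give
\begin{equation}\label{morrey}
|w(x)-w(x')|\le C_N\delta^{1-N/q}\|Dw\|_q,\qquad w\in X.
\end{equation}
For $u\in X_b$ and $w\in X$ define
\begin{gather*}
Q(u)=\int_\Om\cQ(G(u),|Du|^4),\qquad\mu=\inf\{Q(v):v\in X_b,\ |v|\le L\},\\
J(u)=\int_\Om\cL(G(u),|Du|^4)-\mu,\qquad I(w)=\int_{\R^N}\cL(|w|^m,|Dw|^4).
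\end{gather*}
Subtracting $\mu$ is what makes our estimates independent of $\Lip b$. If $\hat u=\max\{-L,\min\{u,L\}\}$, then
\begin{equation}\label{inner}
\int_{\{|u|\le L\}}\cQ(G(u),|Du|^4)=Q(\hat u)\ge\mu.
\end{equation}
The functional $J$ is $C^1$, with $\langle J'(u),w\rangle=\int_\Om\cA(u,Du)\cdot Dw+\cB(u,Du)w$, where
$$\cA(t,p)=4\cL_z(G(t),|p|^4)|p|^2p,\qquad\cB(t,p)=\cL_y(G(t),|p|^4)G'(t).$$
Since $\cA$ is a non-negative combination of the fields $|p|^{4j-2}p$, there is $c_k>0$ with
\begin{equation}\label{mono}
(\cA(t,p)-\cA(t,p'))\cdot(p-p')\ge c_k|p-p'|^q.
\end{equation}

\begin{lem}\label{ps}
The functional $J$ satisfies the Palais--Smale condition. Given $\beta>0$, every critical point with $J(u)\le\beta^{mk}$ satisfies $\|u\|_\infty\le M$ and $\|Du\|_q\le M'$. Here $M$ depends on $\beta$, and $M'$ depends on $\beta$ and $\Lip b$.
\end{lem}

\begin{proof}
Let $\psi=0$ on $[-L,L]$, and let $\psi(t)=\operatorname{sgn}(t)\min\{|G/G'|(t),\theta(|t|-L)\}$ elsewhere. Then $0\le\psi'\le\theta$ and $0\le G'\psi\le G$. Since $\theta>1/m$, we have $G'\psi=G$ outside some interval $[-L_1,L_1]$, $L_1\ge L$. Let $G_1$ be the maximum of $G$ on this interval.

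Write $y=G(u)$ and $z=|Du|^4$. As $\cL_y\ge-ky^{k-1}$, we have $\cL_yG'(u)\psi(u)\le y\cL_y+kG_1^k$. Hence, by (\ref{ids}),
$$\langle J'(u),\psi(u)\rangle\le\int_{\{|u|>L\}}\big(k\cL-(1-4\theta)z\cL_z\big)+k|\Om|G_1^k.$$
By (\ref{inner}), $\int_{\{|u|>L\}}\cL\le J(u)-(Q(\hat u)-\mu)+|\Om|G_1^k$. Also $z\cL_z\ge z^k/4$. Therefore
\begin{equation}\label{nehari}
\frac{1-4\theta}4\|D(u-\hat u)\|_q^q+k\big(Q(\hat u)-\mu\big)\le k\big(J(u)+2|\Om|G_1^k\big)-\langle J'(u),\psi(u)\rangle.
\end{equation}
Both terms on the left are non-negative. At a critical point with $J(u)\le\beta^{mk}$, taking $q$-th roots bounds $\|D(u-\hat u)\|_q$, and (\ref{morrey}) then bounds $\|u\|_\infty$. The bound for $\|D\hat u\|_q$ follows from $\|D\hat u\|_q^q\le qQ(\hat u)$ and
\begin{equation}\label{mu}
\mu\le Q(b)\le|\Om|\big(G_1+(\Lip b)^4\big)^k.
\end{equation}

Now fix $k$ and let $u_j$ be a Palais--Smale sequence. It is bounded by (\ref{nehari}), since $|D\psi(u_j)|\le|Du_j|$. So a subsequence converges to some $u$, uniformly and weakly in $W^{1,q}$. The functions $\cB(u_j,Du_j)$ are bounded in $L^1$, and $\cA(u_j,Du)\to\cA(u,Du)$ in $L^{q/(q-1)}$. Thus $\langle J'(u_j),u_j-u\rangle\to0$ implies
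$$\int_\Om\big(\cA(u_j,Du_j)-\cA(u_j,Du)\big)\cdot D(u_j-u)\to0,$$
and (\ref{mono}) gives strong convergence.
\end{proof}

The next lemma lets us pass between $J$ and $I$ with a small loss.

\begin{lem}\label{transfer}
There are $C_0,\al_*,k_*$ with the following property. For $\al\ge\al_*$ and $k\ge k_*$ there exist $\Lambda\in[1,1+C_0\al^{-\nu}]$ and continuous maps $\Phi:X_b\to X$, $\Psi:X\to X_b$ and $\Gamma:[0,1]\times X\to X$ such that $\Gamma(0,\cdot)$ is odd, $\Gamma(1,\cdot)=\Phi\circ\Psi$, and
\begin{gather}
I(\Phi u)\le\Lambda^{mk}\big(J(u)+\al^{mk}\big),\qquad J(\Psi w)\le\Lambda^{mk}\big(I(w)+\al^{mk}\big),\label{tr1}\\
I(\Gamma(t,w))\le\Lambda^{2mk}\big(I(w)+2\al^{mk}\big).\label{tr2}
\end{gather}
\end{lem}

\begin{proof}
{\bf Case (i).} Let $A=\al/4$. Let $\phi=\rho$ for $|t|\ge A$, and let $\phi$ be linear on $[-A,0]$ and on $[0,A]$, with $\phi(0)=0$. By (\ref{rho}), for large $\al$ this is a homeomorphism of $\R$ with $\phi'=1+O(A^{-\kappa})$. Moreover, for $\tau=CA^{1-\kappa}\le A/6$ with a suitable $C$,
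\begin{equation}\label{phi}
\begin{gathered}
|\phi|\le\tau\ \text{ on }[-L,L],\qquad\big|G^{1/m}-|\phi|\big|\le\tau\ \text{ on }\R,\\
G^{1/m}=|\phi|\ \text{ wherever }|\phi|\ge3A/2.
\end{gathered}
\end{equation}
Let $\chi(s)$ equal $1$ for $|s|\le2A$, equal $0$ for $|s|\ge3A$, and be linear in between. For $|r|\le\tau$, let $\Theta(s,r)$ be the point nearest to $r$ in the interval
$$K_s=[s-3\tau\chi(s),\,s+3\tau\chi(s)].$$
Then $\Theta(s,r)=r$ for $|s|\le2\tau$, and $\Theta(s,r)=s$ for $|s|\ge3A$. Considering $|s|\le2A$ and $|s|>2A$ in turn, we see that
\begin{equation}\label{theta}
\Theta(s,r)\ne r\quad\Longrightarrow\quad|\Theta(s,r)|\le|s|-\tau\ \ \text{or}\ \ 3A/2\le|\Theta(s,r)|\le|s|.
\end{equation}
Put $c=(1+3\tau/A)\max\{\Lip\phi,\Lip\phi^{-1}\}$ and $\Lambda=c^{4/(m-4)}$. Then $\Lambda=1+O(\al^{-\kappa})$ and $(c\Lambda)^4=\Lambda^m$. Choose $v\in X_b$ with $|v|\le L$ and $Q(v)\le\mu+1$, and define
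$$\Phi u=\Lambda\,\Theta(\phi(u),0),\qquad\Psi w=\phi^{-1}\big(\Theta(\Lambda w,\phi(v))\big).$$
These functions have the required boundary values. The maps are continuous, being built from maxima, minima and compositions with Lipschitz functions of one variable \cite{MM}.

Let $w=\Phi u$. Then $w=0$ on $\{|u|\le L\}$, and (\ref{phi}) and (\ref{theta}) give
$$|w|^m\le\Lambda^mG(u),\qquad|Dw|^4\le\Lambda^m|Du|^4,\qquad|w|^{mk}\ge\Lambda^{mk}\big(G(u)^k-(3A)^{mk}\big).$$
For the last inequality, note that $|w|^m=\Lambda^mG(u)$ where $|\phi(u)|\ge3A$, while $G(u)\le(3A)^m$ elsewhere. The monotonicity and homogeneity of $\cQ$, together with (\ref{inner}), yield
$$I(\Phi u)\le\Lambda^{mk}\big(J(u)+|\Om|(3A)^{mk}\big).$$

Next let $u=\Psi w$. On $\{u=v\}$ we have $Du=Dv$ almost everywhere. On $\{u\ne v\}$, (\ref{phi}) and (\ref{theta}) give $G(u)\le\Lambda^m|w|^m$, and $|Du|^4\le\Lambda^m|Dw|^4$. Everywhere, $G(u)^k\ge\Lambda^{mk}|w|^{mk}-(3A)^{mk}$. Hence
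$$J(\Psi w)\le Q(v)-\mu+\Lambda^{mk}I(w)+|\Om|(3A)^{mk}.$$
Since $1+|\Om|(3A)^{mk}\le\al^{mk}$ for $k\ge k_*$, we obtain (\ref{tr1}).

Finally, $\Theta(\Theta(s,r),0)$ does not depend on $r\in[-\tau,\tau]$. Indeed, if $K_s$ meets $[-\tau,\tau]$, then $|\Theta(s,r)|\le\tau$ and the value is $0$. Otherwise $\Theta(s,r)$ itself does not depend on $r$. Thus $\Phi\Psi w=\Lambda\Theta(\Theta(\Lambda w,0),0)$ is odd in $w$. We take $\Gamma(t,\cdot)=\Phi\circ\Psi$, and (\ref{tr2}) follows from (\ref{tr1}).

\smallskip
{\bf Case (ii).} Let $\bar d$ be the signed distance to $\p\Om$, positive in $\Om$. Where $\Om$ is the region above a Lipschitz graph, $\bar d$ grows at a definite linear rate in the vertical direction. Combining these directions by a partition of unity, and moving along them one after another, we obtain $V\in C_c^\infty(\R^N,\R^N)$ with $\bar d(x+\delta V(x))\ge\bar d(x)+2\delta$ for $x$ near $\p\Om$ and $\delta$ small. For small $\delta$, the map $F=\mathrm{id}+\delta V$ is therefore a diffeomorphism of $\R^N$ that sends $\{\bar d\ge-\delta\}$ into $\{\bar d\ge\delta\}$. Both $F$ and $F^{-1}$ have Lipschitz constant at most $c=1+C\delta$.

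Take $\delta=4L\al^{-m/4}$, and define
$$\Lambda_0^{m-4}=c^{4+2N},\qquad\Lambda^{mk}=c^{-N}\Lambda_0^{mk},\qquad Sw=\Lambda_0\,w\circ F^{-1}.$$
Then $1\le\Lambda\le\Lambda_0=1+O(\al^{-m/4})$. We have $\cQ(y,sz)\le s\cQ(y,z)$ for $0\le s\le1$. So for compactly supported $w\in W^{1,q}(\R^N)$ a change of variables gives
$$I(Sw)\le\Lambda_0^{mk}\int_{\R^N}\Big(c^N\cQ\big(|w|^m,c^{-2N}|Dw|^4\big)-c^{-N}|w|^{mk}\Big)\le\Lambda^{mk}I(w).$$
Let $\omega=b\max\{1-|\bar d|/\delta,0\}$. For large $\al$ we have $|\omega|^m+|D\omega|^4\le\al^m/2$. With (\ref{mu}), this shows that for $\al\ge\al_*$, $k\ge k_*$ and $0\le t\le1$,
$$\mu+\int_{\R^N}\big|\cL(|t\omega|^m,|tD\omega|^4)\big|\le\al^{mk}.$$
For $u\in X_b$ let $\bar u$ be its extension by $\omega$ outside $\Om$. Set
$$\Phi u=S\bar u,\qquad\Psi w=(Sw+\omega)|_{\overline\Om},\qquad\Gamma(t,w)=S(Sw+t\omega).$$
For $w\in X$, the function $Sw$ vanishes on $\{\bar d<\delta\}$, while $\omega$ vanishes on $\{\bar d\ge\delta\}$. Their contributions to the integrals therefore add, and (\ref{tr1}) and (\ref{tr2}) follow from the last two estimates. The map $\Gamma(0,\cdot)=S^2$ is odd.
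\end{proof}

\begin{lem}\label{crit}
For every $\al_0\ge\al_*$ there are $\beta$ and $k_0$ such that, for each $k\ge k_0$, the functional $J$ has a critical value in $[\al_0^{mk},\beta^{mk}]$.
\end{lem}

\begin{proof}
The proof has four steps.

(i) {\it Choice of the dimension.} Define $\al_{j+1}=\al_j(1+C_0\al_j^{-\nu})^3$. Then $\al_n^\nu\le\al_0^\nu+Cn$. For large $n$ we can cover $\Om$ by $n-1$ cubes of side $\delta\le Cn^{-1/N}$, with centers $x_1,\dots,x_{n-1}$. By (\ref{nu}) we may fix $n$ so large that
\begin{equation}\label{choice}
2C_N\,\delta\,\al_n^{(m-4)/4}<1.
\end{equation}
We take $k\ge k_*$ so large that $(1+C_0\al_j^{-\nu})^{mk}\ge4$ for $j<n$. The number $\Lambda$ that Lemma \ref{transfer} attaches to $\al=\al_j$ then satisfies
\begin{equation}\label{step}
4\Lambda^{2mk}\al_j^{mk}\le\al_{j+1}^{mk}.
\end{equation}

(ii) {\it An initial odd map.} Fix disjoint balls $B_1,\dots,B_n\subset\Om$ of radius $r$. Let $B_i'$ be the concentric balls of radius $r-s$, with $s$ so small that $|B_i\setminus B_i'|<|B_i'|$. Put $e_i=\max\{1-s^{-2}\operatorname{dist}(\cdot,B_i')^2,0\}$, so that $|De_i|^4\le16s^{-4}(1-e_i)$. If $t_1^{m-4}=16s^{-4}$, then
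$$|te_i|^m+|tDe_i|^4\le\max\{|t|,t_1\}^m.$$
Hence $I(te_i)\le|B_i|t_1^{mk}$ for $|t|\le t_1$, and $I(te_i)\le(|B_i\setminus B_i'|-|B_i'|)|t|^{mk}$ for $|t|\ge t_1$. Fix $K\ge1$ with $K\al_0\ge2t_1$, and set $\beta=K\al_n$. For large $k$, the map $g_0(a)=\sum_ia_ie_i$ satisfies the case $j=0$ of the following statement, in which $\R^j$ is the span of the first $j$ coordinate vectors.

\smallskip
$(P_j)$ There is a continuous odd map $g_j:\R^n\to X$ such that $I(g_j(a))\to-\infty$ as $|a|\to\infty$, $\ I\circ g_j\le(K\al_j)^{mk}$ on $\R^n$, and $I\circ g_j\le\al_j^{mk}$ on $\R^j$.
\smallskip

(iii) {\it Induction.} Suppose that $J$ has no critical value in $[\al_0^{mk},\beta^{mk}]$. By Lemma \ref{ps} and finitely many applications of the deformation theorem \cite[Theorem A.4]{R2}, there is a continuous $\eta:[0,1]\times X_b\to X_b$ with
$$\eta(0,u)=u,\qquad J(\eta(t,u))\le J(u),\qquad J(\eta(1,u))\le\al_0^{mk}\ \text{ if }J(u)\le\beta^{mk}.$$
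Assume $(P_j)$ for some $j<n$, and apply Lemma \ref{transfer} with $\al=\al_j$. Extend $\Gamma$ to $1\le t\le2$ by $\Gamma(t,w)=\Phi(\eta(t-1,\Psi w))$. By (\ref{tr1}), the bound (\ref{tr2}) remains valid.

The set $\{a\in\R^{j+1}:I(g_j(a))\ge2\al_j^{mk}\}$ is compact and misses $\R^j$. It therefore lies in $\{|a_{j+1}|\ge\ep\}$ for some $\ep>0$. For $a\in\R^n$ with $a_{j+1}\ge0$, define
$$g_{j+1}(a)=\Gamma\big(2\min\{1,a_{j+1}/\ep\},\,g_j(a)\big).$$
This map is odd on the hyperplane $a_{j+1}=0$, so it has a continuous odd extension to $\R^n$. As $I$ is even, it suffices to check $(P_{j+1})$ for $a_{j+1}\ge0$.

The first two properties follow from (\ref{tr2}) and (\ref{step}), and so does the third when $a_{j+1}<\ep$. If $a_{j+1}\ge\ep$, then $J(\Psi g_j(a))\le2\Lambda^{mk}(K\al_j)^{mk}\le\beta^{mk}$. Consequently
$$I(g_{j+1}(a))\le\Lambda^{mk}(\al_0^{mk}+\al_j^{mk})\le\al_{j+1}^{mk}.$$
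This proves $(P_{j+1})$, and hence $(P_n)$.

(iv) {\it The contradiction.} The set $U=\{a\in\R^n:\|g_n(a)\|_\infty<\al_n\}$ is an open symmetric neighborhood of $0$. It is bounded, because $I\circ g_n\ge-|\Om|\al_n^{mk}$ on it. By the Borsuk--Ulam theorem, the odd map $a\mapsto(g_n(a)(x_i))_{i<n}$ from $\p U$ to $\R^{n-1}$ has a zero. We thus obtain $w\in X$ with $\|w\|_\infty=\al_n$, $I(w)\le\al_n^{mk}$, and $w(x_i)=0$ for all $i$. By (\ref{ineqs}), $\|Dw\|_q^q\le q(1+|\Om|)\al_n^{mk}$. Then (\ref{morrey}) gives
$$\al_n\le C_N\,\delta^{1-N/q}\big(q(1+|\Om|)\big)^{1/q}\al_n^{m/4}.$$
For large $k$ this contradicts (\ref{choice}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{super}]
Let $b$ be Lipschitz, and fix $\al_0\ge\al_*$. For large $k$, Lemma \ref{crit} gives critical points $u_k$ with $\al_0^{mk}\le J(u_k)\le\beta^{mk}$. By Lemma \ref{ps}, $\|u_k\|_\infty\le M$ and $u_k-b$ is bounded in $W_0^{1,N+1}(\Om)$. A subsequence therefore converges uniformly on $\overline\Om$ to a function $u$ with $u=b$ on $\p\Om$.

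If $u-\xi$ has a strict local minimum at $x\in\Om$, then $u_k-\xi$ has local minima at points $x_k\to x$. Lemma \ref{visc} gives, in the limit, $4\Df\xi(x)+G'(u(x))\le0$, that is, $\Df\xi(x)\le f(u(x))$. Maxima are treated in the same way. Thus $u$ solves (\ref{dp}), and $\|u\|_\infty\le M$.

Given $M_1$, let $C_1$ be the constant of Lemma \ref{small}, and choose $\al_0^m>C_1$. Then $\|u_k\|_\infty>M_1$, so $\|u\|_\infty\ge M_1$. This proves both assertions about Lipschitz data.

Finally, in case (i), let $b$ be merely continuous. Approximate it uniformly by Lipschitz functions $b_j$ with $|b_j|\le L$, and take $\al_0=\al_*$. The numbers $\al_*$, $\beta$ and $M$ do not depend on $\Lip b_j$. The corresponding solutions are thus uniformly bounded, and Lemma \ref{closed} completes the proof.
\end{proof}

\section{\bf Appendix}

We prove here the two lemmas used in the last step, with the notation of Section 5. The first shows that the Euler--Lagrange equation of $J$ approximates (\ref{dp}), also at points where the gradient vanishes.

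\begin{lem}\label{visc}
Let $u$ be a critical point of $J$, and let $\xi\in C^2$. If $u-\xi$ has a local minimum at $x_0\in\Om$, then at $x_0$
$$4\Df\xi+G'(u)\le C\,k^{-1/2}\big(G(u)+|D\xi|^4\big)^{1/2}|D^2\xi|,$$
where $C$ depends only on $N$. At a local maximum, the reverse inequality holds with $-C$ in place of $C$.
\end{lem}

\begin{proof}
We treat minima; the other case is symmetric. We may assume that the minimum is strict and equal to zero. Put $\mathcal E[\xi]=-\operatorname{div}\cA(\xi,D\xi)+\cB(\xi,D\xi)$.

We claim that $\mathcal E[\xi](x_0)\ge0$. If not, there are a small ball $B$ about $x_0$ and $\delta>0$ such that $\mathcal E[\xi+\ep]\le-\delta$ in $B$ for all small $\ep>0$. For small $\ep$, the function $w=\max\{\xi+\ep-u,0\}$ has compact support in $B$, and $0\le w\le\ep$. Test this inequality and the equation $J'(u)=0$ with $w$, and subtract:
\begin{multline*}
\int_B\big(\cA(\xi+\ep,D\xi)-\cA(u,Du)\big)\cdot Dw\\
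+\int_B\big(\cB(\xi+\ep,D\xi)-\cB(u,Du)\big)w\le-\delta\int_Bw.
\end{multline*}
On $\{w>0\}$ we have $Dw=D\xi-Du$. There, with constants that depend on $k$ and $\xi$ but not on $\ep$,
\begin{gather*}
|\cA(\xi+\ep,D\xi)-\cA(u,D\xi)|\le Cw,\\
|\cB(\xi+\ep,D\xi)-\cB(u,Du)|\le o(1)+C\big(|Dw|+|Dw|^{q-4}\big)\qquad\text{as }\ep\to0.
\end{gather*}
Using (\ref{mono}) and Young's inequality, we obtain for small $\ep$
$$\frac{c_k}2\int_B|Dw|^q+\frac\delta2\int_Bw\le C\int_B\big(w^{q/(q-1)}+w^{q/4}\big)\le\frac\delta4\int_Bw.$$
Hence $w\equiv0$, although $w(x_0)=\ep$. This proves the claim.

Now let $y=G(\xi)$ and $z=|D\xi|^4$. Differentiating the first identity in (\ref{ids}) gives
$$3\cL_z+4z\cL_{zz}=4z\cL_{yz}-\cL_y=kE^{k-1}.$$
Expanding the divergence, we find
$$-\mathcal E[\xi]=kE^{k-1}\big(4\Df\xi+G'(\xi)\big)+4\cL_z\big(|D\xi|^2\Delta\xi-\Df\xi\big).$$
By (\ref{ineqs}), $z\cL_z\le\min\{E^k,kzE^{k-1}\}$, so $|D\xi|^2\cL_z\le k^{1/2}E^{k-1/2}$. If $E>0$ at $x_0$, the lemma follows on dividing by $kE^{k-1}$. If $E=0$, then $D\xi(x_0)=0$ and $u(x_0)$ minimizes $G$, so both sides of the asserted inequality vanish.
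\end{proof}

\begin{lem}\label{small}
Given $M_1$, there is $C_1$, depending also on $\Lip b$, such that $J(u)\le C_1^k$ for every critical point $u$ with $\|u\|_\infty\le M_1$.
\end{lem}

\begin{proof}
Let $y=G(u)$ and $z=|Du|^4$. Testing with $u-b$ shows that
$$W=4z\cL_z-4\cL_z|Du|^2Du\cdot Db+\cL_yG'(u)(u-b)$$
has integral zero. Let $C'$ be a bound for $|G'(u)(u-b)|$ in terms of $M_1$, and put $Z=16(\Lip b)^4+4C'+1$. Where $z\ge Z$, (\ref{ineqs}) gives
$$W\ge2z\cL_z-C'\Big(\frac{E^k}z+ky^{k-1}\Big)\ge\frac14E^k-C^k.$$
Where $z<Z$, both $|W|$ and $E^k$ are at most $C^k$, so the same lower bound holds with a larger $C$. Therefore $J(u)\le\int_\Om E^k\le4|\Om|C^k$.
\end{proof}

\end{document}
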